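\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{titlesec}
\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection .}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection .}{0.5em}{}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title{Pooling and Convexity: Optimal arrival times for multi-server exponential queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

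\begin{document}
\maketitle

\begin{abstract}
We study how the congestion in a queue with several exponential servers depends on the arrival times of its customers. We prove that expected waiting times, idle time and makespan are jointly convex functions of the interarrival times, for any number of servers and customers. The same holds for the expected number of losses when the waiting room is finite. In particular, multi-server appointment scheduling with exponential service times is a convex program with a unique solution. For state-dependent service rates and unlimited waiting room, convexity holds if and only if the rates are log-concave. By means of a Lagrange multiplier, we deduce that equally spaced arrivals are optimal up to an additive constant that does not depend on the number of customers. Hence they minimize long-term delay and loss among all arrival streams of a given rate, which extends Hajek's theorem from one server to many. An example shows that convexity and the optimality of equal spacing can both fail for general service times.
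\end{abstract}

\section{Introduction}

Appointment scheduling asks when customers should be told to arrive if their service times are random and both waiting and idling are costly. For a single server the problem has been studied in depth, see \cite{PR,Wang,DG,KK,BQ}. This theory rests on one structural fact. By Lindley's recursion, each waiting time is a maximum of affine functions of the interarrival times, so the expected cost is convex. Local optimization therefore finds a global optimum, and variants in discrete time can be handled through multimodularity \cite{Hajek85,AGH}. It is also known that equal spacing is asymptotically optimal for long sessions \cite{ZDHW}.

In many applications, several servers share one queue. Then a customer waits for the \emph{first} server to become free. This puts a minimum into the recursion, and convexity along sample paths is lost already for two servers and three customers. Constant service times are an exception, because the servers are then used cyclically, see \cite{Harel} and, in discrete time, \cite{ZP}. For random service times, Kuiper and Lee \cite{KL} developed a method to evaluate multi-server schedules and optimized them numerically. To our knowledge, it has been open whether their problem is convex, even for two exponential servers. The coupling methods of \cite{SS,MS} give convexity in one parameter at a time and supermodularity, but these properties do not imply joint convexity.

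A closely related question is whether regular arrivals minimize congestion. Hajek \cite{Hajek83} proved that, for one exponential server, constant interarrival times minimize the average delay among all arrival streams of a given rate, whether or not they are stationary. His proof is based on a convexity property, and Humblet \cite{Humblet} treated one server with general service times. For several exponential servers, the corresponding results that we know of compare constant interarrival times only with renewal streams. They are due to Bene\v{s} \cite{Benes} for the loss system and to Daley and Rolski \cite{DR} for the delay system. The independence of the interarrival times allows one to replace them one at a time, which is not possible for general streams.

In this paper, we settle both questions for exponential service times. We prove joint convexity for delay systems (Theorem \ref{thm:delay}) and for loss systems (Theorem \ref{thm:loss}). It follows that the multi-server appointment problem, with or without no-shows, has a unique solution and no other local minimum (Theorem \ref{thm:app}). We then show that equal spacing is optimal up to a bounded error (Theorem \ref{thm:lagrange}), which gives the multi-server version of Hajek's theorem (Corollary \ref{cor:folk}).

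The proof of convexity works with distributions instead of sample paths. We write the Hessian form of the cost as the sum of the successive decrements of a weighted $\chi^2$-functional. The monotonicity of such functionals under positive linear evolutions is classical, see for instance the general relative entropy inequality in \cite{MMP}. What we add is a choice of weights for which the functional also decreases at every arrival. Log-concavity of the service rates is exactly the condition that makes this work.

The article is organized as follows. Section \ref{sec:model} contains the model and the assumptions, and Section \ref{sec:prelim} a general convexity criterion. We apply the criterion to delay systems in Section \ref{sec:delay} and to loss systems in Section \ref{sec:loss}. Section \ref{sec:long} treats long horizons and random arrival streams. The examples in Section \ref{sec:examples} show the limits of the results. Two auxiliary proofs are given in Appendix \ref{sec:appendix}.

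\section{Model and Standing Assumptions}\label{sec:model}

We first describe a queue with state-dependent service rates, and then state the conditions on the rates and on the costs.

\subsection{The Model}

The system has capacity $K\in\N\cup\{\infty\}$. We write $S=\{n\in\N_0:n\le K\}$ and $S_+=S\setminus\{0\}$. When $n\in S_+$ customers are present, one of them leaves at rate $\mu_n>0$. We set $\mu_0=0$, and every term carrying the factor $\mu_0$ is understood to be zero. The main example is the \emph{$c$-server queue}, in which $c\le K$ servers work in order of arrival and the service times are independent and exponential with rate $\mu$. In this case $\mu_n=\mu\min\{n,c\}$.

A \emph{schedule} is a vector $a=(a_1,\dots,a_m)\in\R_+^m$ of gaps, where $\R_+=[0,\infty)$. Customer $j$ arrives at time $t_j=a_1+\dots+a_j$ and finds $N_j$ customers in the system. Customers who arrive simultaneously enter in the order of their indices, and a customer with $N_j=K$ is lost. The number of customers at time $0$ has a law $p_0$ with finite support.

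Departures and arrivals act on functions $f:S\to\R$ through
\[
Df(n)=\mu_n\big(f(n-1)-f(n)\big),\qquad Af(n)=f(\min\{n+1,K\}).
\]
Regarding measures as row vectors, the law of $N_j$ is
\[
p_j=p_0\,e^{a_1D}A\,e^{a_2D}\cdots A\,e^{a_jD}.
\]
Given cost functions $r_1,\dots,r_m:S\to\R$, we study
\begin{equation}\label{eq:F}
F(a)=\sum_{j=1}^m\E[r_j(N_j)]=\sum_{j=1}^m p_jr_j .
\end{equation}
Only finitely many states can be reached. Hence all sums below are finite and $F$ extends to a smooth function on $\R^m$.

\subsection{Assumptions}

The following assumption is in force unless we say otherwise.

\begin{assumption}\label{ass:rates}
The service rates are log-concave, that is, $\mu_n^2\ge\mu_{n-1}\mu_{n+1}$ for $1\le n<K$.
\end{assumption}

Concave sequences of rates are log-concave, so the $c$-server queue is covered. So is a system with unequal servers in which the customers are always moved to the fastest ones. For $K=\infty$ the assumption will turn out to be necessary.

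To describe the admissible costs, define for $n\in S_+$
\[
\nabla f(n)=f(n)-f(n-1),\qquad \Lambda f(n)=\mu_n\nabla f(n)-\mu_{n-1}\nabla f(n-1).
\]

\begin{defn}
The cone $\C$ consists of all $f:S\to\R$ with $\Lambda f\ge0$.
\end{defn}

Since $\mu_n\nabla f(n)=\sum_{k=1}^n\Lambda f(k)$, every $f\in\C$ is nondecreasing. The cone contains the following costs.

1. The expected time $g(n)=\sum_{k=1}^n1/\mu_k$ needed to empty the system satisfies $\Lambda g=\one_{\{1\}}$.

2. If the rates are nondecreasing, then every nondecreasing convex function lies in $\C$.

3. In the $c$-server queue with $K=\infty$, a customer who finds $n$ others waits for a time $T_{(n-c+1)^+}$, where $T_k$ is a sum of $k$ independent exponential variables with rate $c\mu$. Let $\varphi:\R_+\to\R_+$ be nondecreasing and convex with $\E[\varphi(T_k)]<\infty$ for all $k$. The increments of $k\mapsto\E[\varphi(T_k)]$ are nonnegative and nondecreasing. Therefore
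\[
f_\varphi(n):=\E\big[\varphi(T_{(n-c+1)^+})\big]
\]
is nondecreasing and convex, and so $f_\varphi\in\C$. The waiting time $W_j$ of customer $j$ satisfies $\E[\varphi(W_j)]=\E[f_\varphi(N_j)]$.

\section{Preliminaries}\label{sec:prelim}

This section gives a sufficient condition for the convexity of \eqref{eq:F}. For functions $w$ on $S_+$, let
\[
Gw(n)=-\mu_nw(n)+\mu_{n-1}w(n-1),\qquad
Bw(n)=\begin{cases}w(n+1),&n<K,\\0,&n=K.\end{cases}
\]
The matrix $G$ is lower triangular with nonnegative off-diagonal entries, so $e^{tG}$ has nonnegative entries for $t\ge0$. For a measure $p$ on $S$, we define the row vector $Xp$ on $S_+$ by $Xp(n)=\mu_np(n)$, and we write $\langle x,w\rangle=\sum_{n\in S_+}x(n)w(n)$.

\begin{lemma}\label{lem:id}
For arbitrary positive rates, all $t\ge0$, all $f$ and all finitely supported $p$,
\begin{gather}
\nabla Af=B\nabla f,\qquad \nabla e^{tD}f=e^{tG}\nabla f,\qquad \Lambda e^{tD}f=e^{tG}\Lambda f,\label{eq:intertwine}\\
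\Lambda f=-\nabla Df,\qquad pDf=-\langle Xp,\nabla f\rangle,\qquad X(pe^{tD})=(Xp)e^{tG}.\label{eq:flux}
\end{gather}
Moreover, for $1\le n<K$,
\begin{equation}\label{eq:key}
\Lambda Af(n)=\frac{\mu_n}{\mu_{n+1}}\,\Lambda f(n+1)+\frac{\mu_n^2-\mu_{n-1}\mu_{n+1}}{\mu_{n+1}}\,\nabla f(n).
\end{equation}
\end{lemma}

\begin{proof}
The definitions give $\nabla A=B\nabla$, $\nabla D=G\nabla=-\Lambda$ and $pDf=-\langle Xp,\nabla f\rangle$. This yields \eqref{eq:intertwine} and the first two identities in \eqref{eq:flux}. The third one follows from
\[
\langle X(pe^{tD}),\nabla f\rangle=-pDe^{tD}f=\langle Xp,e^{tG}\nabla f\rangle,
\]
because $\nabla f$ is an arbitrary function on $S_+$. For \eqref{eq:key}, substitute $\mu_{n+1}\nabla f(n+1)=\Lambda f(n+1)+\mu_n\nabla f(n)$ in $\Lambda Af(n)=\mu_n\nabla f(n+1)-\mu_{n-1}\nabla f(n)$.
\end{proof}

Let $x\ge0$ be a finitely supported row vector on $S_+$. We write $\xi\ll x$ if the row vector $\xi$ vanishes wherever $x$ does. For such $\xi$ and a function $y\ge0$, set
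\[
Q(\xi\mid x,y)=\sum_{n:\,x(n)>0}\frac{\xi(n)^2}{x(n)}\,y(n).
\]
The next lemma shows that $Q$ decreases during a gap and at an arrival.

\begin{lemma}\label{lem:Q}
Let $p$ be a finitely supported probability measure on $S$, let $x=Xp$ and let $\xi\ll x$.
\begin{enumerate}[(i)]
\item For $t\ge0$ and $y\ge0$, we have $\xi e^{tG}\ll xe^{tG}$ and
\[
Q(\xi e^{tG}\mid xe^{tG},y)\le Q(\xi\mid x,e^{tG}y).
\]
\item Let $y,y'\ge0$ satisfy $y(n)\ge\frac{\mu_n}{\mu_{n+1}}y'(n+1)$ for $1\le n<K$. Then $\xi B\ll X(pA)$ and
\[
Q(\xi B\mid X(pA),y')\le Q(\xi\mid x,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $T=e^{tG}$. The Cauchy--Schwarz inequality gives, for every $k\in S_+$,
\begin{equation}\label{eq:CS}
\big((\xi T)(k)\big)^2\le(xT)(k)\sum_{n:\,x(n)>0}\frac{\xi(n)^2}{x(n)}\,T(n,k).
\end{equation}
Hence $\xi T\ll xT$. Multiply \eqref{eq:CS} by $y(k)/(xT)(k)$ and sum over all $k$ with $(xT)(k)>0$.

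(ii) We have $(\xi B)(1)=0$. For $1\le n<K$, we have $(\xi B)(n+1)=\xi(n)$ and
\[
X(pA)(n+1)\ge\mu_{n+1}p(n)=\frac{\mu_{n+1}}{\mu_n}\,x(n).
\]
Thus $\xi B\ll X(pA)$, and
\[
Q(\xi B\mid X(pA),y')\le\sum_{n<K:\,x(n)>0}\frac{\xi(n)^2}{x(n)}\,\frac{\mu_n}{\mu_{n+1}}\,y'(n+1)\le Q(\xi\mid x,y).\qedhere
\]
\end{proof}

For a fixed schedule, the expected remaining costs at the end and at the beginning of gap $j$ are the functions $V_j$ and $U_j$ given by
\begin{equation}\label{eq:V}
V_m=r_m,\qquad U_j=e^{a_jD}V_j,\qquad V_j=r_j+AU_{j+1}\quad(j<m).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $a\in\R_+^m$. Suppose that $\Lambda V_j\ge0$ for all $j$ and that
\begin{equation}\label{eq:criterion}
\Lambda V_j(n)\ge\frac{\mu_n}{\mu_{n+1}}\,\Lambda U_{j+1}(n+1)\qquad\text{for }j<m,\ 1\le n<K.
\end{equation}
Then the Hessian $H$ of $F$ at $a$ is positive semidefinite.
\end{proposition}

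\begin{proof}
Put $x_j=Xp_j$, $y_j=\Lambda V_j$ and $M_j=Be^{a_jG}$. We have $F=\sum_{l<i}p_lr_l+p_iV_i$, where $p_l$ depends only on $a_1,\dots,a_l$ and $V_i$ only on $a_{i+1},\dots,a_m$. Therefore
\begin{equation}\label{eq:grad}
\partial_iF=p_iDV_i .
\end{equation}
For $i\le j$, differentiating once more and using Lemma \ref{lem:id} gives
\[
H_{ij}=p_iD\,(Ae^{a_{i+1}D})\cdots(Ae^{a_jD})\,DV_j=\langle x_iM_{i+1}\cdots M_j,\,y_j\rangle,
\]
where the products are empty for $i=j$.

Fix $h\in\R^m$ and define row vectors by
\begin{equation}\label{eq:xi}
\eta_1=0,\qquad\xi_j=\eta_j+h_jx_j,\qquad\eta_{j+1}=\xi_jM_{j+1}.
\end{equation}
Thus $\eta_j=\sum_{i<j}h_ix_iM_{i+1}\cdots M_j$. Since $x_{j+1}=X(p_jA)e^{a_{j+1}G}$, Lemma \ref{lem:Q} shows by induction that $\eta_j\ll x_j$ and $\xi_j\ll x_j$. Writing $Q_j(\cdot)=Q(\cdot\mid x_j,y_j)$ and completing the square, we obtain
\begin{align}
h^\top Hh&=\sum_{j=1}^m\Big(2h_j\langle\eta_j,y_j\rangle+h_j^2\langle x_j,y_j\rangle\Big)
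=\sum_{j=1}^m\big(Q_j(\xi_j)-Q_j(\eta_j)\big)\notag\\
&=Q_m(\xi_m)+\sum_{j=1}^{m-1}\big(Q_j(\xi_j)-Q_{j+1}(\eta_{j+1})\big).\label{eq:sum}
\end{align}
By \eqref{eq:intertwine}, $\Lambda U_{j+1}=e^{a_{j+1}G}y_{j+1}\ge0$. Part (i) of Lemma \ref{lem:Q}, followed by part (ii) with \eqref{eq:criterion}, gives
\begin{equation}\label{eq:step}
Q_{j+1}(\eta_{j+1})\le Q\big(\xi_jB\mid X(p_jA),\Lambda U_{j+1}\big)\le Q_j(\xi_j).
\end{equation}
Hence every term in \eqref{eq:sum} is nonnegative.
\end{proof}

\section{The Delay System}\label{sec:delay}

Throughout this section $K=\infty$. The \emph{makespan} of a schedule is the time at which the last departure takes place. Its expectation is $t_m+\E[g(N_m+1)]$. In the first theorem, Assumption \ref{ass:rates} is not presupposed.

\begin{thm}\label{thm:delay}
For positive rates $\mu_1,\mu_2,\dots$, the following are equivalent.
\begin{enumerate}[(i)]
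\item The rates are log-concave.
\item For all $m$, all $p_0$ and all $r_1,\dots,r_m\in\C$, the function $F$ is convex on $\R_+^m$.
\item For all $m$ and all $p_0$, the expected makespan is convex on $\R_+^m$.
\end{enumerate}
In particular, in the $c$-server queue, $\E[\varphi(W_j)]$ is jointly convex in the gaps for every customer $j$ and every $\varphi$ as in Section \ref{sec:model}.
\end{thm}

\begin{proof}
Assume (i), and let $f\in\C$. Then $\nabla f\ge0$, so \eqref{eq:key} gives
\begin{equation}\label{eq:Acone}
\Lambda Af(n)\ge\frac{\mu_n}{\mu_{n+1}}\,\Lambda f(n+1)\ge0\qquad(n\ge1).
\end{equation}
Thus $A$ maps $\C$ into itself, and so does $e^{tD}$ by \eqref{eq:intertwine}. Backward induction in \eqref{eq:V} shows that $V_j,U_j\in\C$ for all $j$. Since $\Lambda r_j\ge0$, inequality \eqref{eq:Acone} for $f=U_{j+1}$ implies \eqref{eq:criterion}. Proposition \ref{prop:criterion} now gives (ii). The choice $r_m=Ag\in\C$ and $r_j=0$ for $j<m$ gives (iii).

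Conversely, each of (ii) and (iii) implies that $u(t)=e^{tD}Ag(n)$ is convex on $\R_+$ for every $n\ge1$. For (iii), take $m=1$ and $p_0=\delta_n$. For (ii), take $m=2$, $p_0=\delta_n$, $r_1=0$, $r_2=g$ and $a_2=0$. Using $\Lambda g(n+1)=0$ and $\nabla g(n)=1/\mu_n$ in \eqref{eq:key}, we find
\[
0\le u''(0)=D^2Ag(n)=\mu_n\Lambda Ag(n)=\frac{\mu_n^2-\mu_{n-1}\mu_{n+1}}{\mu_{n+1}} .\qedhere
\]
\end{proof}

Uniqueness of optimal schedules requires the following refinement, which is proved in Appendix \ref{sec:appendix}.

\begin{proposition}\label{prop:strict}
Let $r_1,\dots,r_m\in\C$, let $r_m$ be strictly increasing and let $p_0\ne\delta_0$. Then $F$ is strictly convex on $\R_+^m$.
\end{proposition}

We turn to appointment scheduling in the $c$-server queue. The system is initially empty, and customers $0,1,\dots,m$ have appointments at the times $0,t_1,\dots,t_m$. Customer $j$ shows up with probability $q_j\in(0,1]$, independently of everything else. Let $I$ be the total idle time of the servers during $[0,t_m]$. Let $E$ be the end of the session, that is, the later of $t_m$ and the last departure time. For $\beta,\gamma\ge0$ and functions $\varphi_j$ as in Section \ref{sec:model}, the cost of a schedule is
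\[
J(a)=\sum_{j=1}^m\E\big[\varphi_j(W_j)\one_{\{j\text{ shows up}\}}\big]+\beta\,\E[I]+\gamma\,\E[E].
\]

\begin{thm}\label{thm:app}
For every number of servers and customers, $J$ is convex. If $\beta+\gamma>0$, then $J$ is strictly convex. In this case it has exactly one minimizer, and no other local minimizer, on every nonempty closed convex set of schedules.
\end{thm}

\begin{proof}
Condition on the set of customers who show up, and let $\nu$ be their number. Let $Z$ be the number of customers present at time $t_m$, including customer $m$ if that customer shows up. The expected number of departures up to $t_m$ is $\mu$ times the expected total busy time. Hence, conditionally,
\[
\E[I]=c\,t_m-\frac{\nu-\E[Z]}{\mu},\qquad\E[E]=t_m+\E[g(Z)].
\]
An absent customer $j$ with $0<j<m$ merges two neighbouring gaps. The presence or absence of customer $0$ gives $p_0=\delta_1$ or $p_0=\delta_0$. Finally, $Z$ is the number of customers found at the last appointment, plus one if customer $m$ shows up.

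The functions $f_{\varphi_j}$, $g$, $Ag$, $n\mapsto n$ and $n\mapsto n+1$ all belong to $\C$. So the conditional cost is an affine function plus a function of the form \eqref{eq:F} with costs in $\C$, evaluated at a linear image of $a$. It is convex by Theorem \ref{thm:delay}, and therefore so is $J$.

Now let $\beta+\gamma>0$. With positive probability everybody shows up. In that case no gaps are merged, $p_0=\delta_1$, and
\[
r_m(n)=f_{\varphi_m}(n)+\beta(n+1)/\mu+\gamma g(n+1)
\]
is strictly increasing. Proposition \ref{prop:strict} shows that $J$ is strictly convex. A minimizer exists because $J$ is continuous and $J(a)\ge(c\beta+\gamma)t_m-\beta(m+1)/\mu$.
\end{proof}

\section{The Loss System}\label{sec:loss}

For $K<\infty$, the operator $A$ no longer preserves $\C$, since $Af$ is constant on the two highest states. If we count all losses together, the cost of a lost customer makes up for this.

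\begin{thm}\label{thm:loss}
Let $K<\infty$, and let the rates be nondecreasing and log-concave. Then, for all $m$ and $p_0$, the expected number $\sum_{j=1}^m\Pro(N_j=K)$ of lost customers is convex on $\R_+^m$. This applies to the $c$-server queue with any finite waiting room, including the Erlang loss system $K=c$.
\end{thm}

\begin{proof}
Here $r_j=r:=\one_{\{K\}}$, so that $\nabla r=\one_{\{K\}}$ and $\Lambda r=\mu_K\one_{\{K\}}$. We show by backward induction that
\begin{equation}\label{eq:inv}
\Lambda V_j\ge0\qquad\text{and}\qquad0\le\nabla V_j\le1 .
\end{equation}
This is clear for $j=m$. Suppose that it holds for $j+1$, and write $U=U_{j+1}$. The rates are nondecreasing, so $G$ has nonpositive row sums and $e^{tG}$ is substochastic. By \eqref{eq:intertwine}, $\Lambda U\ge0$ and $0\le\nabla U\le1$.

The function $\nabla V_j=\one_{\{K\}}+B\nabla U$ equals $1$ at $K$ and $\nabla U(n+1)$ at $n<K$. Hence it takes values in $[0,1]$. For $n<K$ we have $\Lambda V_j(n)=\Lambda AU(n)$. Thus \eqref{eq:key} gives \eqref{eq:criterion}, and in particular $\Lambda V_j(n)\ge0$. In the remaining state,
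\[
\Lambda V_j(K)=\mu_K-\mu_{K-1}\nabla U(K)\ge\mu_K-\mu_{K-1}\ge0 .
\]
This proves \eqref{eq:inv} and \eqref{eq:criterion}, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The Long-Term Average Problem}\label{sec:long}

We now prescribe the mean gap $z>0$ and compare all schedules with the constant schedule $\mathbf z=(z,\dots,z)$. We consider the $c$-server queue in one of the following two settings.
\begin{enumerate}
\item[(D)] $K=\infty$, $c\mu z>1$, and $f=f_\varphi$ with $\varphi(w)=(w-s)^+$ for some $s\ge0$.
\item[(L)] $K<\infty$ and $f=\one_{\{K\}}$.
\end{enumerate}
In both settings $f$ is nondecreasing with bounded increments, and we put $L=c\mu\sup_n\nabla f(n)$. A customer $0$ enters the empty system at time $0$, so that $N_0=0$ and $p_0=\delta_1$. The total cost is
\[
F_m(a)=\sum_{j=1}^m\E[f(N_j)].
\]
For $s=0$ in (D), this is the expected total waiting time.

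Under the constant schedule, $(N_j)_{j\ge0}$ is a Markov chain with transition matrix $P=Ae^{zD}$. Let $\tau=\inf\{j\ge0:N_j=0\}$. The following standard facts are verified in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:chain}
The chain has a unique stationary law $\pi$, and $\pi f<\infty$ and $\E_\pi[\tau^2]<\infty$.
\end{lemma}

We also use the usual monotone coupling. Since the rates are nondecreasing, two copies of the queue with the same arrivals can be constructed so that they stay ordered and their difference never increases. In particular, they agree from the first time the larger one is empty.

The constraint on the total length is handled by a Lagrange multiplier $\theta$, which acts as a price for time. The next theorem says that, at the right price, the constant schedule solves the unconstrained problem up to a bounded error.

\begin{thm}\label{thm:lagrange}
In both settings there is a number $\theta\ge0$ such that, for all $m$ and all $a\in\R_+^m$,
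\begin{equation}\label{eq:lagrange}
F_m(a)+\theta\sum_{k=1}^ma_k\ \ge\ F_m(\mathbf z)+\theta mz-C,\qquad\text{where }C=zL\,\E_\pi[\tau^2].
\end{equation}
In particular, no schedule of total length at most $mz$ improves on equal spacing by more than $C$, whatever the number of customers.
\end{thm}

\begin{proof}
Define $\psi_l=-DP^lf$ and $\Psi_i=\sum_{l=0}^i\psi_l$. Under the constant schedule, $V_k=\sum_{l=0}^{m-k}P^lf$. Hence \eqref{eq:grad} gives
\[
\theta_{k,m}:=-\partial_kF_m(\mathbf z)=\E_0[\Psi_{m-k}(N_k)].
\]
We have $\nabla\Psi_{m-k}=\Lambda V_k$, which is nonnegative by the proofs of Theorems \ref{thm:delay} and \ref{thm:loss}. So every $\Psi_i$ is nondecreasing.

Next, $\psi_l(0)=0$ and $\psi_l(n)=\mu_n\big(P^lf(n)-P^lf(n-1)\big)$ for $n\ge1$. Coupling the chains started in $n$ and $n-1$ shows that
\begin{equation}\label{eq:psi}
0\le\psi_l(n)\le L\,\Pro_n(\tau>l).
\end{equation}
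Consequently, $\theta:=\sum_{l\ge0}\pi\psi_l$ is nonnegative and finite.

Couple the chain $N$ started in $0$ with a stationary chain $\tilde N\ge N$, and let $\tilde\tau$ be the first visit of $\tilde N$ to $0$. Then $N_k=\tilde N_k$ on $\{\tilde\tau\le k\}$. The monotonicity of $\Psi_i$, the bound \eqref{eq:psi} and the Markov property yield
\[
0\le\pi\Psi_i-\E_0[\Psi_i(N_k)]\le\E\big[\one_{\{\tilde\tau>k\}}\Psi_i(\tilde N_k)\big]\le L\sum_{l\ge k}\Pro_\pi(\tau>l).
\]
Together with $\theta-\pi\Psi_i=\sum_{l>i}\pi\psi_l$, this gives
\[
0\le\theta-\theta_{k,m}\le L\sum_{l>m-k}\Pro_\pi(\tau>l)+L\sum_{l\ge k}\Pro_\pi(\tau>l).
\]
Summing over $k$, we obtain
\[
\sum_{k=1}^m(\theta-\theta_{k,m})\le2L\sum_{l\ge1}l\,\Pro_\pi(\tau>l)\le L\,\E_\pi[\tau^2].
\]

By Theorems \ref{thm:delay} and \ref{thm:loss}, $F_m$ lies above its tangent plane at $\mathbf z$. Since $a_k\ge0$, it follows that
\[
F_m(a)-F_m(\mathbf z)+\theta\sum_{k=1}^m(a_k-z)\ge\sum_{k=1}^m(\theta-\theta_{k,m})(a_k-z)\ge-z\sum_{k=1}^m(\theta-\theta_{k,m})\ge-C .\qedhere
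\]
\end{proof}

Because \eqref{eq:lagrange} holds for each schedule separately, it extends to random arrival streams. The gaps may have any joint distribution. We only require that the stream is exogenous: given all gaps and the initial state, the queue evolves as in Section \ref{sec:model}.

\begin{cor}\label{cor:folk}
Consider an exogenous arrival stream with $\limsup_{m\to\infty}\E[t_m]/m\le z$ and an arbitrary initial state. In both settings,
\[
\liminf_{m\to\infty}\frac1m\sum_{j=1}^m\E[f(N_j)]\ \ge\ \pi f,
\]
and the constant schedule attains this bound. In particular, among all exogenous streams with mean gap $z$ in a stationary regime, constant gaps minimize
\begin{enumerate}[(i)]
\item the loss probability in the $G/M/c/K$ queue, and
\item the waiting time in the $G/M/c$ queue with respect to the increasing convex order, provided that $c\mu z>1$.
\end{enumerate}
\end{cor}

\begin{proof}
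By the monotone coupling, it suffices to consider $N_0=0$. Conditioning on the gaps and taking expectations in \eqref{eq:lagrange} gives
\[
\sum_{j=1}^m\E[f(N_j)]\ge F_m(\mathbf z)-\theta\big(\E[t_m]-mz\big)-C .
\]
Under the constant schedule, the law of $N_j$ increases stochastically to $\pi$. Hence $F_m(\mathbf z)/m\to\pi f$, which proves the first claim. In a stationary regime, $\E[f(N_j)]$ does not depend on $j$. This gives (i), and it gives (ii) because the functions $(w-s)^+$, $s\ge0$, generate the increasing convex order on $\R_+$.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples have two servers and unlimited waiting room. The first shows why the single-server arguments do not carry over. The second shows that our results do not extend to arbitrary service times.

\subsection{Convexity without multimodularity}

Let customers $0,1,2$ have service times $\sigma_0,\sigma_1,\sigma_2$. Only the last one can be delayed, and
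\[
W_2=\min\big\{(\sigma_0-a_1-a_2)^+,(\sigma_1-a_2)^+\big\}.
\]
For $\sigma_0=2$, $\sigma_1=1$ and $a_1+a_2=3/2$, this equals $\min\{1/2,(1-a_2)^+\}$, which is not convex in $a_2$. So there is no convexity for fixed service times. For exponential service times and arrival times $t_0\le t_1\le t_2$,
\[
\E[W_2]=\frac1{2\mu}\,e^{-\mu(a_1+2a_2)}=\frac1{2\mu}\,e^{\mu(t_0+t_1-2t_2)}.
\]
This is convex, in accordance with Theorem \ref{thm:delay}. However, it is strictly supermodular in $(t_0,t_1)$, whereas multimodularity in the gaps would require submodularity in the arrival times. Thus the theory of \cite{Hajek85,AGH} does not apply. We leave open whether the regular admission sequences of \cite{Hajek85} remain optimal for several servers.

\subsection{A service time distribution for which equal spacing is not optimal}

It is known that variability can reduce delays in multi-server queues, see \cite{Wolff,Whitt}. Here is an explicit instance for the arrival times. Let the independent service times take each of the values $3/2$ and $5/2$ with probability $\varepsilon$, and the value $0$ otherwise. Call a customer \emph{long} if the service time is positive. We compare constant gaps of length $1$ with gaps that alternate between $3/4$ and $5/4$.

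Fix a customer $k\ge2$ and feed a single-server queue with the same input. Let $\nu_k$ be the number of long customers before $k$ in the busy period of that queue which is in progress when $k$ arrives, with $\nu_k=0$ if there is none. The workload of the two-server queue never exceeds that of the single-server queue, so $W_k\le5\nu_k/2$.

If $\nu_k=j$, the busy period has lasted at most $5j/2$. All gaps are at least $3/4$, so its long customers are among the $4j$ predecessors of $k$. Hence
\[
\Pro(\nu_k=j)\le\binom{4j}{j}(2\varepsilon)^j\le(32\varepsilon)^j ,
\]
and $\E[W_k\one_{\{\nu_k\ge3\}}]=O(\varepsilon^3)$ uniformly in $k$.

If $\nu_k\le2$, the long customers of the busy period are served without delay. Three consecutive gaps add up to more than $5/2$, and two add up to exactly $2$. On this event we therefore have
\[
W_k=Y_k:=\min\big\{(\sigma_{k-2}-2)^+,(\sigma_{k-1}-a_k)^+\big\}.
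\]
Since $Y_k\le1/2$, it follows that $\E[W_k]=\E[Y_k]+O(\varepsilon^3)$. Now $\E[Y_k]=\varepsilon^2$ for $a_k\in\{3/4,1\}$, and $\E[Y_k]=\frac34\varepsilon^2$ for $a_k=5/4$. The long-term average waiting time is thus
\[
\varepsilon^2+O(\varepsilon^3)\ \text{ for constant gaps},\qquad\tfrac78\,\varepsilon^2+O(\varepsilon^3)\ \text{ for alternating gaps}.
\]
For small $\varepsilon$, the conclusion of Corollary \ref{cor:folk} fails. Moreover, the constant schedule is the midpoint of the two alternating schedules, so the expected total waiting time is not convex when $m$ is large.

\appendix
\section{Proofs of the Auxiliary Results}\label{sec:appendix}

We supply the two proofs that were postponed above.

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Consider a nondegenerate segment in $\R_+^m$ with direction $h$, and an interior point $a$ of this segment. Then $a_i>0$ whenever $h_i\ne0$. It suffices to show that $h^\top Hh>0$. We use the notation from the proof of Proposition \ref{prop:criterion}.

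We have $\nabla V_m>0$ and $\nabla V_i=\nabla r_i+Be^{a_{i+1}G}\nabla V_{i+1}$. Since $K=\infty$ and $e^{tG}$ has a positive diagonal, $\nabla V_i>0$ for all $i$. In particular, $y_i(1)=\mu_1\nabla V_i(1)>0$.

Let $j$ be the first index with $h_j\ne0$, so that $\xi_j=h_jx_j$. At the beginning of gap $j$ the system is nonempty with positive probability, and $a_j>0$. Hence $p_j(0)>0$ and $p_j(1)>0$. If $a_i=0$ for all $i>j$, then $h_i=0$ for all $i\ne j$, and
\[
h^\top Hh=h_j^2\langle x_j,y_j\rangle\ge h_j^2\,x_j(1)\,y_j(1)>0 .
\]

Otherwise, let $l$ be the first index after $j$ with $a_l>0$, and put $b=l-j$. For $j<i<l$ we have $a_i=h_i=0$. Therefore
\[
x':=X(p_{l-1}A)=X(p_jA^b),\qquad\xi':=\xi_{l-1}B=h_jx_jB^b .
\]
It follows that
\[
x'(b)=\mu_bp_j(0)>0,\quad\xi'(b)=0,\qquad x'(b+1)=\mu_{b+1}p_j(1)>0,\quad\xi'(b+1)=h_j\mu_1p_j(1)\ne0 .
\]
So $\xi'/x'$ takes different values at $b$ and $b+1$. All entries $e^{a_lG}(n,1)$, $n\ge1$, are positive. Hence \eqref{eq:CS}, applied to $\xi'$, $x'$ and $T=e^{a_lG}$, is strict for $k=1$. As $y_l(1)>0$, the first inequality in \eqref{eq:step} is strict for the step from $l-1$ to $l$. Thus \eqref{eq:sum} contains a positive term.
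\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
From a state $n$, the chain moves with positive probability to each state in $\{0,\dots,\min\{n+1,K\}\}$. It is therefore irreducible and aperiodic, which settles the case $K<\infty$.

Let $K=\infty$. The departure rate is $c\mu$ as long as at least $c$ customers are present. So, given $N_0=n$, the variable $N_1$ is stochastically smaller than $\max\{n+1-Y,c-1\}$, where $Y$ is Poisson with mean $c\mu z>1$. For $v(n)=e^{\delta n}$ this gives
\[
Pv\le\kappa v+e^{\delta c},\qquad\kappa=\exp\big(\delta-c\mu z(1-e^{-\delta})\big),
\]
and $\kappa<1$ for small $\delta>0$. We now use the geometric drift criterion \cite[Chapter 15]{MT}. It states that an irreducible aperiodic chain on a countable space which satisfies such an inequality, for a function $v\ge1$ with finite sublevel sets, has a unique stationary law $\pi$ with $\pi v<\infty$. It also states that the hitting time $\tau$ of a fixed state satisfies $\E_n[e^{\delta'\tau}]\le C'v(n)$ for suitable $\delta',C'>0$. Since $f$ grows at most linearly, all claims follow.
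\end{proof}

\end{document}
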